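# Global dynamics of Fisher's infinitesimal model under weak and under log-concave selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raoul proved that, in the one-dimensional infinitesimal model with smooth, compactly supported selection of small strength $\alpha$, nearly Gaussian populations with controlled tails converge to a steady state. We describe the weak-selection dynamics globally: in every dimension $d$, for every bounded measurable selection function, and for every initial measure with a moment of order $p>1$. Each solution is tracked exponentially fast by a solution of an ODE on $\mathbb R^d$. This improves the known errors $1/|\log\alpha|$ and $\sqrt\alpha$ to the optimal order $\alpha$, and yields global convergence theorems. We also prove global convergence for strongly log-concave selection of arbitrary strength. This settles a uniqueness conjecture of Calvez, Poyato and Santambrogio, and applies to Raoul's equation for large $\alpha$ when the selection function is strongly log-concave.

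## 1. Introduction

For finite signed measures $h,g$ on $\mathbb R^d$, write $h(f)=\int f\,dh$, let $\|h\|$ be the total variation norm, and let $B(h,g)$ be the measure with density
$$\pi^{-d/2}\iint e^{-|x-(y+y')/2|^2}\,h(dy)\,g(dy').$$
Given a bounded Borel fecundity $w\ge0$ and a probability measure $n^0$, we study
$$\partial_t n=B(wn,wn)-n(w)^2\,n,\qquad n(0)=n^0.\tag{1}$$
The segregation covariance has been normalised to $I/2$ by a linear change of variables. Set
$$Tn=B(n,n),\qquad Sn=wn/n(w),\qquad Q=T\circ S.$$
Iterating $Q$ gives the model with non-overlapping generations. The Gaussians $\gamma_z=\mathcal N(z,I)$ are fixed by $T$. We write $Z(n)$ for the mean of $n$, and $Z(t)=Z(n(t))$.

Raoul's model is $w=1+\alpha a$, where we may assume $|a|\le1$. In this case let
$$A(z)=\gamma_z(a),\qquad Y'=\nabla A(Y),\quad Y(0)=Z(n^0).$$
Each derivative of $A$ is bounded by a constant depending only on its order and on $d$.

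### Previous results

To our knowledge, the best result on (1) is Raoul's [1, Theorem 1.3]. It assumes that:

- $d=1$, and $a\in W^{2,\infty}$ is nonnegative and compactly supported;
- $A'(\bar Z)=0$ and $A''(\bar Z)=-\lambda<0$ (the function $F$ of [1] is $A'$);
- $n^0$ is a $C^1$ density with a Gaussian lower bound, satisfying differential inequalities that force exponential tails;
- $W_2(n^0,\gamma_{Z(0)})\le\varrho$ for a small $\varrho$, and $Z(0)$ lies in a compact part of the basin of $\bar Z$.

For small $\alpha$ it gives a steady state $\bar n$ with
$$\begin{gathered}|Z(t)-Y(\alpha t)|\le \frac C{|\log\alpha|},\qquad W_2(n(t),\gamma_{Z(t)})\le C\sqrt\alpha+C\varrho e^{-t/8},\\ W_2(n(t),\bar n)\le Ce^{-(\lambda-C\sqrt\alpha)\alpha t}.\end{gathered}\tag{2}$$

Without a smallness assumption, the known convergence results concern the iteration of $Q$ with $w=e^{-m}$. Calvez, Lepoutre and Poyato [3] treat quadratic $m$ and general data. Calvez, Poyato and Santambrogio [4] treat strongly convex $m$ for $d=1$, and Khudiakova, Maas and Pedrotti [5] extend this to all $d$. Both [4] and [5] require the logarithm of the ratio of the initial density to the equilibrium to be Lipschitz. Uniqueness of the equilibrium without this restriction is conjectured in [4, remark "Conditional uniqueness"].

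The papers [6, 7, 8] study concentrated one-dimensional solutions of a different equation, with selection on mortality and small segregation variance. We do not treat that equation.

### Results for weak selection

In Theorems 1–3, $w=1+\alpha a$ with $a$ Borel and $|a|\le 1$. Fix $p\in(1,2]$. Let $\mathcal P_p$ be the set of probability measures with a finite $p$-th moment, and put
$$\mu=1-2^{1-p},\qquad \|h\|_z=\int(1+|x-z|^p)\,d|h|,\qquad M(n)=\int|x-Z(n)|^p\,dn .$$

**Theorem 1 (global reduction).** *There are $\alpha_0,C>0$, depending only on $d$ and $p$, such that for $0<\alpha\le\alpha_0$ there exist a map $\Psi:\mathbb R^d\to\mathcal P_p$ with $Z(\Psi(z))=z$ and a vector field $F_\alpha$ with the following properties.*

*(a) We have $\|\Psi(z)-\gamma_z\|_z\le C\alpha$, and $\|\Psi(z)-\Psi(z')\|_z\le C|z-z'|$ for $|z-z'|\le1$. Moreover*
$$\sup|F_\alpha-\nabla A|+\operatorname{Lip}(F_\alpha-\nabla A)\le C\alpha .$$

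*(b) If $\dot z=F_\alpha(z)$, then $t\mapsto\Psi(z(\alpha t))$ solves (1).*

*(c) For every $n^0\in\mathcal P_p$ there is a solution of $\dot z=F_\alpha(z)$ such that, for $t\ge0$,*
$$\|n(t)-\Psi(z(\alpha t))\|_{Z(t)}\le C_Me^{-\mu t/2},\qquad |Z(t)-z(\alpha t)|\le C_M\,\alpha\, e^{-\mu t/2}.$$
*Here $C_M$ depends only on $d$, $p$ and an upper bound $M$ for $M(n^0)$.*

*(d) The steady states in $\mathcal P_p$ are exactly the measures $\Psi(z)$ with $F_\alpha(z)=0$.*

The next theorem contains Raoul's, since his hypotheses bound the second moment of $n^0$ [1, Lemma 2.2].

**Theorem 2 (optimal estimates).** *Suppose $\nabla A(\bar Z)=0$ and the least eigenvalue $\lambda$ of $-D^2A(\bar Z)$ is positive. Let $K$ be a compact subset of the basin of $\bar Z$ for $Y'=\nabla A(Y)$, and let $M>0$. There are $\alpha_1,C>0$ such that, for $0<\alpha\le\alpha_1$, there is a steady state $\bar n$ with $\|\bar n-\gamma_{\bar Z}\|_0\le C\alpha$ and the following properties. For all $n^0\in\mathcal P_p$ with $Z(n^0)\in K$ and $M(n^0)\le M$, and all $t\ge0$,*
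$$\begin{gathered}|Z(t)-Y(\alpha t)|\le C\alpha,\qquad \|n(t)-\gamma_{Z(t)}\|_0\le C\alpha+Ce^{-\mu t/2},\\ \|n(t)-\bar n\|_0\le Ce^{-(\lambda-C\alpha)\alpha t}.\end{gathered}\tag{3}$$
*If $p=2$, then also*
$$W_2(n(t),\gamma_{Z(t)})\le C\alpha+e^{-t/5}\,W_2(n^0,\gamma_{Z(0)}).\tag{4}$$
*If $p=2$ and $a$ is Lipschitz, then also*
$$W_2(n(t),\bar n)\le Ce^{-(\lambda-C\alpha)\alpha t}.\tag{5}$$

Thus all three errors in (2) become $O(\alpha)$. Section 5 shows that none of these orders can be improved.

**Theorem 3 (convergence of all solutions).**

*(i) Let $d=1$, $0<\alpha\le\alpha_0$ and $n^0\in\mathcal P_p$. Either $n(t)$ converges in $\|\cdot\|_0$ to a steady state, or $|Z(t)|\to\infty$. If $a\ge0$ has compact support, the first alternative always holds.*

*(ii) Let $d\ge1$, let $a\ge0$ have compact support, and suppose all critical points of $A$ are nondegenerate. They form a finite set $\{Z_1,\dots,Z_J\}$. For $\alpha$ below a threshold depending only on $a$ and $p$, there are exactly $J$ steady states $\bar n_j$ in $\mathcal P_p$, and $\|\bar n_j-\gamma_{Z_j}\|_0\le C\alpha$. Every solution in $\mathcal P_p$ converges exponentially fast in $\|\cdot\|_0$ to one of them.*

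### Results for strong selection

Let $w_0=e^{-m}$, where $m:\mathbb R^d\to(-\infty,\infty]$ is lower semicontinuous and finite on some ball, and $m-\frac\kappa2|x|^2$ is convex for some $\kappa>0$. By a translation and a rescaling of time we may assume $m(0)=\min m=0$. Then $m\ge\frac\kappa2|x|^2$. Let $\rho\in(0,1)$ be the root of
$$\rho^2-(3+\kappa)\rho+2=0.$$
We write $\mathrm{KL}$ for relative entropy.

**Theorem 4.** *(i) Let $w=w_0$. Among probability measures with $n(w_0)>0$, the map $Q$ has exactly one fixed point $\bar n_0$. For every such $n$ and every $k\ge1$,*
$$\mathrm{KL}(Q^kn\,|\,\bar n_0)+\mathrm{KL}(SQ^kn\,|\,S\bar n_0)\le C\rho^{2k},$$
*where $C$ depends only on $m$ and on a positive lower bound for $n(w_0)$.*

*(ii) For each $\rho'\in(\rho,1)$ there is $\varepsilon_0>0$ with the following property. Let $0<\varepsilon\le\varepsilon_0$, and assume either*

- *(A) $w=w_0(1+\varepsilon b)$ with $b$ Borel and $|b|\le1$, and $n^0(w_0)>0$; or*
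- *(B) $w_0$ has compact support, $w=w_0+\varepsilon$, and $n^0\in\mathcal P_2$.*

*Then there is a steady state $\bar n$, independent of $n^0$, such that the solution of (1) satisfies*
$$\|n(t)-\bar n\|=O\big(e^{-(1-\rho')\,\bar n(w)^2\,t}\big).$$

Part (i) proves the conjecture of [4]. It extends the entropy estimate of [4, 5] to all initial measures, with the same factor $\rho$, which is optimal for quadratic $m$. Indeed, the normalised iterates in those papers, started from a probability measure $F_0$, are $SQ^k(TF_0)$.

Case (A) includes $w=w_0$ and its small non-log-concave perturbations. Case (B) covers Raoul's equation for **large** $\alpha$, because $1+\alpha a=\alpha(a+1/\alpha)$. An example is $a=(1-|x|^2)_+^2$.

### Sources of the methods

Theorem 1 is an analogue of the finite-locus theory of Nagylaki, Hofbauer and Brunovský [9]. Its proof uses Zolotarev's ideal metrics [10] and the cone argument for inertial manifolds [11]. The linearisation of $T$ at a Gaussian is twice a Mehler operator; its Hermite form is used in [8].

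Theorem 4 uses the pedigree expansion of [3]. We apply the synchronous Langevin coupling, used for one generation in [5], to the whole pedigree at once. The exponential weights in that argument are in the spirit of Combes–Thomas estimates.

## 2. Preliminaries

The right side of (1) is a continuous polynomial map on the Banach space of finite signed measures, so there is a unique local solution. Its mass stays equal to $1$, since $\frac d{dt}n(1)=n(w)^2(1-n(1))$.

Put $\tau(t)=\int_0^t n(s)(w)^2ds$. Picard iteration in Duhamel's formula, with the function $\tau$ held fixed, shows that $n(t)\ge e^{-\tau(t)}n^0$. Hence $n(t)$ is a probability measure and the solution is global.

If $n^0(w)>0$, then $\tau'\ge e^{-2\tau}n^0(w)^2$, so $\tau$ increases to infinity. Writing $n_\tau$ for the solution in this clock,
$$\partial_\tau n_\tau=Qn_\tau-n_\tau,\qquad n_\tau=e^{-\tau}n^0+\int_0^\tau e^{s-\tau}Qn_s\,ds.\tag{6}$$

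For a probability measure $q$, the measure $Tq$ is the law of $(X_1+X_2)/2+\xi$, with independent $X_1,X_2\sim q$ and $\xi\sim\mathcal N(0,I/2)$. Two independent copies of an optimal coupling give the Tanaka-type inequality (see [2])
$$W_2^2(Tq,Tq')\le\tfrac12W_2^2(q,q')+\tfrac12|Z(q)-Z(q')|^2.\tag{7}$$
The relative entropy between $\mathcal N(z,I/2)$ and $\mathcal N(z',I/2)$ is $|z-z'|^2$. The same coupling, joint convexity of entropy and Pinsker's inequality therefore give
$$\tfrac12\|Tq-Tq'\|^2\le \mathrm{KL}(Tq\,|\,Tq')\le W_2^2(q,q').\tag{8}$$

Differential inequalities for norms below concern locally Lipschitz functions and hold almost everywhere.

## 3. Proof of Theorem 1

In this section $C,C_0,C_1$ depend only on $d$ and $p$. We first choose a small $\delta\le1/10$ and then a small $\alpha_0\le1/2$. The constants do not depend on these choices.

Let $V(x)=1+|x|^p$. Since $|\nabla V|\le2V$ and $V(\frac{y+y'}2+\xi)\le C(V(y)+V(y')+V(\xi))$,
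$$\|h\|_{z'}\le e^{2|z-z'|}\|h\|_z,\qquad \|B(h,g)\|_z\le C\big(\|h\|_z\|g\|+\|h\|\,\|g\|_z\big).\tag{9}$$
So (1) is also a polynomial ODE in the Banach space $\mathcal X=\{h:\|h\|_0<\infty\}$, with linear growth on probability measures. It defines a continuous semiflow $\Phi_t$ on $(\mathcal P_p,\|\cdot\|_0)$. Let $\mathcal X_0\subset\mathcal X$ consist of the measures with zero mass and zero first moment.

Write $Z=Z(n)$ and $u=n-\gamma_Z\in\mathcal X_0$. Equation (1) becomes
$$\dot Z=\alpha G(n),\qquad \dot u=-u+B(u,n+\gamma_Z)+\alpha\mathcal R(n),\tag{10}$$
where
$$G(n)=n(w)\int(x-Z)\,a\,dn,$$
$$\mathcal R(n)=2B(an,n)+\alpha B(an,an)-\big(2n(a)+\alpha n(a)^2\big)n-G(n)\cdot(x-Z)\,\gamma_Z\in\mathcal X_0.$$
By (9),
$$|G(n)|+\|\mathcal R(n)\|_Z\le C\|n\|_Z.\tag{11}$$
Let $n'=\gamma_{Z'}+u'$ be a second probability measure, decomposed in the same way. If $|Z-Z'|\le1$ and $\|u\|_Z,\|u'\|_{Z'}\le1$, then (9) also gives
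$$\|n-n'\|_Z+|G(n)-G(n')|+\|\mathcal R(n)-\mathcal R(n')\|_Z\le C\big(|Z-Z'|+\|u-u'\|_Z\big).\tag{12}$$

### 3.1. An adapted norm

Let $P_zh=B(\gamma_z,h)$. This operator preserves $\mathcal X_0$.

**Lemma 5.** *For $h\in\mathcal X_0$ set $|h|_z=\sup_{k\ge0}2^{pk}\|P_z^kh\|_z$. Then*
$$\|h\|_z\le|h|_z\le C\|h\|_z,\qquad |P_zh|_z\le2^{-p}|h|_z,\qquad |h|_{z'}\le e^{2|z-z'|}|h|_z .$$

*Proof.* By induction, $P_z^k\delta_y=\mathcal N\big(z+2^{-k}(y-z),(1-4^{-k})I\big)$. Let $\varphi$ be the density of $\mathcal N(0,sI)$ with $s\in[3/4,1]$. Then
$$\|\varphi(\cdot-v)-\varphi+v\cdot\nabla\varphi\|_0\le C|v|^p.$$
This follows from Taylor's formula for $|v|\le1$, and by bounding each term for $|v|\ge1$.

Take $v=2^{-k}(y-z)$ and integrate against $h(dy)$. The constant and linear terms vanish, so $\|P_z^kh\|_z\le C2^{-pk}\|h\|_z$. This proves the first assertion. The second follows from the definition.

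Finally, $P_{z'}^kh$ is the translate of $P_z^kh$ by $(1-2^{-k})(z'-z)$. Thus $\|P_{z'}^kh\|_{z'}=\|P_z^kh\|_{z+2^{-k}(z'-z)}$, and (9) applies. ∎

Suppose that $\dot h=-h+2P_Zh+g$ in $\mathcal X_0$. Expanding $h(t+\epsilon)=(1-\epsilon)h+2\epsilon P_Zh+\epsilon g+o(\epsilon)$ and using Lemma 5 gives
$$\tfrac d{dt}|h|_Z\le-(\mu-2|\dot Z|)\,|h|_Z+C\|g\|_Z.\tag{13}$$

### 3.2. An absorbing tube

Let $\mathcal U=\{n\in\mathcal P_p:|u|_Z\le\delta\}$. Since $B(u,n+\gamma_Z)=2P_Zu+B(u,u)$, estimates (9)–(13) show that, as long as $|u|_Z\le2\delta$,
$$\tfrac d{dt}|u|_Z\le-(\mu-C\alpha-C\delta)|u|_Z+C\alpha\le-\tfrac\mu2\big(|u|_Z-C_0\alpha\big).\tag{14}$$
We require $C_0\alpha_0\le\delta$. Then $\mathcal U$ is forward invariant, and solutions starting from some $\gamma_y$ satisfy $|u|_Z\le C_0\alpha$ at all times.

**Lemma 6.** *If $M(n^0)\le M$, then $\|n(t)\|_{Z(t)}\le C_M$ for all $t\ge0$. Moreover $n(t)\in\mathcal U$ for $t\ge t_M$, where $t_M$ depends only on $d,p,M$.*

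*Proof.* On $\mathcal X_0$ consider Zolotarev's norm
$$\zeta(h)=\sup\{h(f):f\in C^1,\ |\nabla f(x)-\nabla f(y)|\le|x-y|^{p-1}\}.$$
Taylor's formula at $z$ gives $\zeta(h)\le\|h\|_z$. Since $\nabla V$ is $(p-1)$-Hölder, $|u(V(\cdot-Z))|\le C\zeta(u)$. Hence $\|n\|_Z\le C(1+\zeta(u))$.

For $\nu\in\mathcal P_p$ we have $B(h,\nu)(f)=h(\tilde f)$, where $\tilde f(y)=\int\mathbb Ef(\frac{y+y'}2+\xi)\,\nu(dy')$. The Hölder constant of $\nabla\tilde f$ is at most $2^{-p}$ times that of $\nabla f$. If instead $|f|\le1$, then the first two derivatives of $\tilde f$ are bounded by $C$. Therefore
$$\zeta(B(h,\nu))\le2^{-p}\zeta(h),\qquad\|B(h,\nu)\|\le C\zeta(h).$$
Now (10) and (11) give
$$\tfrac d{dt}\zeta(u)\le-\mu\zeta(u)+C\alpha(1+\zeta(u)),\qquad \tfrac d{dt}\|u\|\le-\|u\|+C\zeta(u)+C\alpha .$$
For small $\alpha_0$ it follows that $\zeta(u)+\|u\|\le C_Me^{-\mu t/2}+C\alpha$. This proves the first claim.

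Next, $|u|=u+2u^-$ and $u^-\le\gamma_Z$. By Cauchy–Schwarz,
$$\|u\|_Z\le C\zeta(u)+2\gamma_0(V^2)^{1/2}\|u\|^{1/2}\le C_Me^{-\mu t/4}+C\sqrt\alpha .$$
The last constant does not depend on $M$. The second claim follows, with $\alpha_0$ independent of $M$. ∎

### 3.3. Comparing two solutions

For two solutions $n,n'$ in $\mathcal U$, put $h=u-u'$, $\ell=|Z-Z'|$ and $\eta=|h|_Z$. Then
$$\dot h=-h+2P_Zh+2B(\gamma_Z-\gamma_{Z'},u')+B(h,u+u')+\alpha(\mathcal R(n)-\mathcal R(n')).$$
Whenever $\ell\le1$, we have $\eta\le(1+e^2)\delta<1$. For small $\delta$ and $\alpha_0$, (12) and (13) then give
$$|\dot\ell|\le C_1\alpha(\ell+\eta),\qquad \dot\eta\le-\tfrac{3\mu}4\eta+C_1\big(\alpha+|u'|_{Z'}\big)\ell.\tag{15}$$
We require $C_1(\alpha_0+\delta)\le\mu/4$. We also require $L\alpha_0\le1$, where $L=\max\{9C_0,\,4C_1(1+C_0)/\mu\}$.

**Lemma 7.** *(i) If $\ell(t_1)=0$, then $\eta(t)\le e^{-\mu t/2}$ and $\ell(t)\le C\alpha e^{-\mu t/2}$ on $[0,t_1]$.*

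*(ii) If $n(0)=\gamma_y$, $n'(0)=\gamma_{y'}$ and $\ell(t_1)\le1$, then $\eta(t_1)\le L\alpha\,\ell(t_1)$.*

*Proof.* In both cases let $t_0\ge0$ be the least time such that $\ell\le1$ on $[t_0,t_1]$.

(i) On this interval (15) gives $\frac d{dt}(\ell-\eta)\ge-\frac\mu2(\ell-\eta)$. Since $\ell-\eta\le0$ at $t_1$, we get $\ell\le\eta<1$ throughout. This forces $t_0=0$. Then (15) gives $\dot\eta\le-\frac\mu2\eta$, and $\ell(t)\le2C_1\alpha\int_t^{t_1}\eta$.

(ii) If $t_0=0$, then $\eta(t_0)=0$. Otherwise $\ell(t_0)=1$ and $\eta(t_0)\le(1+e^2)C_0\alpha$. Either way, $\eta-L\alpha\ell\le0$ at $t_0$. Using $|u'|_{Z'}\le C_0\alpha$ in (15),
$$\tfrac d{dt}(\eta-L\alpha\ell)\le-\tfrac{3\mu}4\eta+\tfrac\mu4L\alpha\ell+\tfrac\mu4L\alpha(\ell+\eta)\le-\tfrac\mu2(\eta-L\alpha\ell).$$
So $\eta-L\alpha\ell\le0$ at $t_1$. ∎

### 3.4. The invariant manifold

Let $\mathcal U_t(z)=\{n\in\Phi_t\mathcal U:Z(n)=z\}$. The map $y\mapsto Z(\Phi_t\gamma_y)$ is continuous and stays within $C\alpha t$ of the identity. By Brouwer's theorem it is onto, so $\mathcal U_t(z)$ contains some $\Phi_t\gamma_y$.

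The sets $\mathcal U_t(z)$ decrease with $t$. By Lemma 7(i), their diameter in $\|\cdot\|_z$ is at most $e^{-\mu t/2}$. Their closures therefore meet in a single probability measure $\Psi(z)$, which has mean $z$.

Put $U(z)=\Psi(z)-\gamma_z$. Passing to the limit in (14) and in Lemma 7(ii),
$$|U(z)|_z\le C_0\alpha,\qquad |U(z)-U(z')|_z\le L\alpha|z-z'|\quad\text{for }|z-z'|\le1.\tag{16}$$
In particular $\Psi(z)\in\mathcal U$. Define
$$F_\alpha(z)=G(\Psi(z))=\big(1+\alpha A(z)+\alpha U(z)(a)\big)\Big(\nabla A(z)+\int(x-z)\,a\,dU(z)\Big).$$
Part (a) follows from (16).

For (b), take $n_j\in\mathcal U_j(z)$, so that $n_j\to\Psi(z)$. Then $\Phi_tn_j\in\mathcal U_j(z_j)$, where $z_j\to Z(\Phi_t\Psi(z))$. Hence $\|\Phi_tn_j-\Psi(z_j)\|_{z_j}\le e^{-\mu j/2}$. By continuity of $\Psi$, we get $\Phi_t\Psi(z)=\Psi(Z(\Phi_t\Psi(z)))$. By (10), the mean of this solution satisfies $\dot Z=\alpha F_\alpha(Z)$. Since $F_\alpha$ is Lipschitz, (b) follows.

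For (c), first let $n^0\in\mathcal U$. Let $z_j(\cdot)$ solve $\dot z=F_\alpha(z)$ with $z_j(\alpha j)=Z(j)$. Apply Lemma 7(i) to $n(t)$ and $\Psi(z_j(\alpha t))$ on $[0,j]$. It shows that $z_j(0)$ is bounded. Passing to a convergent subsequence and using (12) gives (c).

For general $n^0$, apply this from time $t_M$ and extend $z$ backwards. On $[0,t_M]$, Lemma 6 and (11) give $|\dot Z|\le C_M\alpha$. Since $F_\alpha$ is bounded, the estimates extend to that interval after enlarging $C_M$.

For (d), let $n^0$ be steady. By (c), $z(\alpha t)\to Z(n^0)$ and $n^0=\Psi(Z(n^0))$. Also $F_\alpha(Z(n^0))=G(n^0)=0$. The converse follows from (b). ∎

## 4. The reduced equation

Here $z(s)$ solves $\dot z=F_\alpha(z)$. Constants may depend on the data of the theorem being proved, but not on $\alpha$.

Let $Z_*$ be a nondegenerate critical point of $A$, and let $H=D^2A(Z_*)$. By Theorem 1(a),
$$|F_\alpha(z)-F_\alpha(z')-H(z-z')|\le C\big(\alpha+|z-Z_*|+|z'-Z_*|\big)|z-z'|.\tag{17}$$
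For small $r$ and $\alpha$, the map $z\mapsto z-H^{-1}F_\alpha(z)$ is thus $\frac12$-Lipschitz on the ball $|z-Z_*|\le r$. It moves the centre by $O(\alpha)$. So $F_\alpha$ has exactly one zero in this ball, at distance $O(\alpha)$ from $Z_*$.

**Proof of (3).** Let $\bar z$ be the zero near $\bar Z$, and let $\bar n=\Psi(\bar z)$. Then $\|\bar n-\gamma_{\bar Z}\|_0\le C\alpha$. By (17),
$$\tfrac d{ds}|z-\bar z|\le-\big(\lambda-C\alpha-C|z-\bar z|\big)|z-\bar z|.\tag{18}$$
Choose $r$ so that $Cr\le\lambda/4$ in (18), and $D^2A\le-\frac\lambda2I$ on the ball of radius $r$ about $\bar Z$. By compactness of $K$, there is $s_1$ such that $|Y(s)-\bar Z|\le r/4$ whenever $s\ge s_1$ and $Y(0)\in K$.

Take $z$ from Theorem 1(c), so that $|z(0)-Y(0)|\le C\alpha$. Gronwall's lemma gives $|z-Y|\le C\alpha$ on $[0,s_1]$. For small $\alpha$ we therefore have $|z(s_1)-\bar z|\le r/2$.

By (18), $|z-\bar z|$ then decreases at exponential rate at least $\lambda/2$. In particular its integral is bounded. Inserting this in (18) gives
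$$|z(s)-\bar z|\le Ce^{-(\lambda-C\alpha)s}.$$
For $s\ge s_1$, both $z$ and $Y$ stay in the ball, where $\frac d{ds}|z-Y|\le-\frac\lambda2|z-Y|+C\alpha$. Hence $|z-Y|\le C\alpha$ at all times. All the means involved are bounded, so (3) follows from Theorem 1(a),(c) and (9). ∎

**Proof of Theorem 3.** Suppose $a\ge0$ is supported in $\{|x|\le R\}$. For $|z|>R$,
$$z\cdot F_\alpha(z)\le-|z|(|z|-R)\,\Psi(z)(a)\le0.\tag{19}$$
So all forward trajectories are bounded. A solution of a scalar autonomous ODE is monotone, and converges either to a zero of the field or to $\pm\infty$. Together with Theorem 1, this proves (i).

In (ii), nondegeneracy implies that $a$ is not almost everywhere zero. Then $z\cdot\nabla A(z)<0$ for $|z|>R$, so there are finitely many critical points. Each $\Psi(z)$ is of the form $\Phi_1\Psi(z')$, and by (6) it dominates a measure with positive density. Thus the last inequality in (19) is strict, and every trajectory eventually stays in $\{|z|\le R+1\}$.

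Let $z_j$ be the zero of $F_\alpha$ near $Z_j$. Fix a small $r$ and a smooth cutoff $\chi$, equal to $1$ on $\{|z|\le r\}$ and supported in $\{|z|\le2r\}$. Set
$$A_\alpha(z)=A\Big(z-\sum_j\chi(z-Z_j)(z_j-Z_j)\Big).$$
For $|z-Z_j|\le r$, both $\nabla A_\alpha(z)$ and $F_\alpha(z)$ equal
$$D^2A(Z_j)(z-z_j)+O\big((r+\alpha)|z-z_j|\big).$$
Hence $\nabla A_\alpha\cdot F_\alpha\ge c|z-z_j|^2$ there. On the rest of $\{|z|\le R+1\}$ we have $\nabla A_\alpha\cdot F_\alpha=|\nabla A|^2+O(\alpha)\ge c$ for small $\alpha$.

So the $z_j$ are the only zeros of $F_\alpha$. By LaSalle's principle, every trajectory converges to one of them.

For large $s$, the gap $e(s)=A_\alpha(z_j)-A_\alpha(z(s))$ satisfies $0\le e\le C|z-z_j|^2$ and $\dot e\le-c|z-z_j|^2$. It therefore decays exponentially. Since $F_\alpha$ is Lipschitz,
$$|z(s)-z_j|^2\le C\int_s^{s+1}|z-z_j|^2\le Ce(s).$$
Theorem 1 completes the proof. ∎

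## 5. Wasserstein estimates and optimality

We now prove (4) and (5). Let $p=2$, and take $\alpha$ so small that $\sup w/\inf w\le3/2$ and $d\tau/dt\ge0.9$.

**Lemma 8.** *Every steady state $\bar n\in\mathcal P_2$ satisfies $\operatorname{Var}_{\bar n}f\le2\,\bar n(|\nabla f|^2)$ for all $f\in C^1$ with bounded gradient.*

*Proof.* Say that $\nu$ has type $(c,e)$ if
$$\operatorname{Var}_\nu f\le c\,\nu(|\nabla f|^2)+e\sup|\nabla f|^2$$
for all such $f$. Every $\nu\in\mathcal P_2$ has type $(0,M(\nu))$.

Let $\nu$ have type $(c,e)$. Since $\operatorname{Var}_\nu f=\min_{y}\nu((f-y)^2)$, the measure $S\nu$ has type $(\frac32c,\frac32e)$; this is the Holley–Stroock argument. The measure $T\nu$ has type $(\frac{c+1}2,\frac e2)$. To see this, apply the Efron–Stein inequality to $f(\frac{X_1+X_2}2+\xi)$ and use the Gaussian Poincaré inequality for $\xi$.

Since $\bar n=TS\bar n$, we may iterate $(c,e)\mapsto(\frac34c+\frac12,\frac34e)$. The limit is $(2,0)$. ∎

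Let $\nu$ be $\bar n$ or some $\gamma_z$. For bounded probability densities $g_0,g_1\ge\frac12$ with respect to $\nu$, we claim that
$$W_2(g_0\nu,g_1\nu)\le2\|g_1-g_0\|_{L^2(\nu)}.\tag{20}$$
Indeed, the Poincaré inequality and Riesz representation give a field $v$ with $\nu((g_1-g_0)f)=\nu(v\cdot\nabla f)$ for test functions $f$, and with $\nu(|v|^2)\le2\nu((g_1-g_0)^2)$. Put $g_s=(1-s)g_0+sg_1$. The path $g_s\nu$ solves the continuity equation with velocity $v/g_s$. By the Benamou–Brenier bound [12, Theorem 8.3.1], $W_2^2$ is at most the action $\int_0^1\nu(|v|^2/g_s)\,ds$. This proves (20).

Take an optimal coupling $(X,X')$ of $n$ and $\nu$, and reweight it by $w(X)/n(w)$. The result couples $Sn$ with $g\nu$, where $g(y)=\mathbb E[w(X)\mid X'=y]/n(w)$. Its cost is at most $(1+C\alpha)W_2^2(n,\nu)$.

We have $g\ge\frac23$ and $|g-1|\le C\alpha$. If $a$ is Lipschitz, we also have $\|g-w/\nu(w)\|_{L^2(\nu)}\le C\alpha W_2(n,\nu)$. So (20) gives
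$$W_2(Sn,\gamma_z)\le(1+C\alpha)W_2(n,\gamma_z)+C\alpha,\tag{21}$$
$$W_2(Sn,S\bar n)\le(1+C\alpha)W_2(n,\bar n)\quad\text{if $a$ is Lipschitz}.\tag{22}$$

**Proof of (4).** Let $D(q)=W_2^2(q,\gamma_{Z(q)})$, so that $W_2^2(q,\gamma_z)=D(q)+|Z(q)-z|^2$. By (7) and (21), for small $\alpha$,
$$D(Qn)\le\tfrac12D(Sn)\le0.55\,D(n)+C\alpha^2.$$
By Lemma 6 and (11), $\partial_\tau Z(n_\tau)=Z(Qn_\tau)-Z(n_\tau)=O(\alpha)$. Hence $|Z(Qn_s)-Z(n_\tau)|\le C\alpha(1+\tau-s)$ and $|Z(n^0)-Z(n_\tau)|\le C\alpha\tau$. Convexity of $W_2^2$ in (6) yields
$$D(n_\tau)\le e^{-\tau}D(n^0)+0.55\int_0^\tau e^{s-\tau}D(n_s)\,ds+C\alpha^2.$$
By Gronwall's lemma, $D(n_\tau)\le e^{-0.45\tau}D(n^0)+C\alpha^2$. Since $\tau\ge0.9t$, (4) follows. ∎

**Proof of (5).** By (7) and (22),
$$W_2^2(Qn_s,\bar n)\le0.55\,W_2^2(n_s,\bar n)+C\|n_s-\bar n\|_0^2.$$
Apply convexity in (6) and Gronwall's lemma, and return to the time $t$. This gives
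$$W_2^2(n(t),\bar n)\le Ce^{-0.4t}+C\int_0^te^{-0.4(t-s)}\|n(s)-\bar n\|_0^2\,ds.$$
Inserting (3) proves (5), and completes the proof of Theorem 2. ∎

**Optimality.** Take $d=1$ and $p=2$, as in [1].

1. Let $n^0=\delta_y$ with $A'(y)\ne0$. Then $G(n(t))=O(t)$, whereas $Y'(\alpha t)=A'(y)+O(t)$. At a fixed small time, $|Z(t)-Y(\alpha t)|\ge c\alpha$.

2. The measures $\bar n$ and $S\bar n$ have the same mean, and $M(\bar n)=\frac12+\frac12M(S\bar n)$. Also
$$M(S\bar n)-M(\bar n)=\frac{\alpha\operatorname{Cov}_{\bar n}\big(a,(x-\bar z)^2\big)}{\bar n(w)}=\alpha A''(\bar Z)+O(\alpha^2).$$
So $\bar n$ has variance $1-\lambda\alpha+O(\alpha^2)$. Its distance from $\gamma_{\bar z}$ is at least $c\alpha$, both in $W_2$ and in $\|\cdot\|_0$.

3. For $d=1$, (17) also gives the reverse of (18), with $C$ replaced by $-C$. Solutions starting from $\Psi(z)$, with $z\ne\bar z$ near $\bar z$, therefore converge with exponent at most $\lambda\alpha+C\alpha^2$. The correction $C\alpha$ in the exponents of (3) and (5) cannot be replaced by $o(\alpha)$ in general. Indeed, replacing $a$ by $a-c$ leaves $\lambda$ unchanged, and $1+\alpha(a-c)=(1-c\alpha)\big(1+\frac\alpha{1-c\alpha}a\big)$. After rescaling time, the exponent is then at most $\lambda\alpha+(C-c\lambda)\alpha^2+O(\alpha^3)$, and we may take $c>C/\lambda$. The normalisation $|a|\le1$ is restored by rescaling $\alpha$.

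## 6. Proof of Theorem 4

For $\beta>0$, let $\mathcal K_\beta$ be the set of probability measures with $n(w_0)\ge\beta$.

### 6.1. A lower bound on the mean fitness

**Lemma 9.** *There is $\beta_*\in(0,1]$, depending only on $m$, with the following properties.*

*(i) For $w=w_0$ and $\beta\le\beta_*$, the set $\mathcal K_\beta$ is invariant under $Q$ and under the flow of (1).*

*(ii) In case (A) with $\varepsilon\le\frac12$, and in case (B), every solution eventually stays in $\mathcal K_{\beta_*}$.*

*Proof.* Fix a ball on which $m$ is bounded. Fix $s\in(0,1)$ so small that $\theta:=1-s+4s^2/\kappa<1$. For $v$ in the ball and $x=(1-s)z+sv$,
$$m(x)+|x-z|^2\le(1-s)m(z)+2s^2|z|^2+C\le\theta m(z)+C.$$
Integrating over these $x$ gives $\mathbb E\,w_0(z+\xi)\ge ce^{-\theta m(z)}$. By convexity of $m$ and Jensen's inequality, $Tq(w_0)\ge ce^{-\theta q(m)}$ for every probability measure $q$.

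In case (A), $Sn\le3w_0n/n(w_0)$. Hence $Sn(m)\le\log Sn(e^m)\le\log(3/n(w_0))$, and
$$Qn(w_0)\ge c_1\,n(w_0)^\theta .$$
Since $\partial_\tau n_\tau(w_0)=Qn_\tau(w_0)-n_\tau(w_0)$, this proves (i) and case (A) of (ii), for any $\beta_*<c_1^{1/(1-\theta)}$.

In case (B), let $w_0$ be supported in $\{|x|\le R\}$. Then $Sn=(1-\phi)n+\phi\nu$, where $\phi=n(w_0)/(n(w_0)+\varepsilon)$ and $\nu$ is a probability measure on that ball. Let $Z$ and $M_2$ be the mean and the second moment of $n_\tau$. By (6),
$$\partial_\tau(|Z|-R)_+\le-\phi\,(|Z|-R)_+,\qquad 2\,\partial_\tau M_2\le d+R^2+\max(R,|Z|)^2-M_2 .$$
So $Z$ and $M_2$ are bounded.

If $M_2\le L$, then $Sn(|x|^2)\le L+R^2$. By Chebyshev's inequality, $Qn(w_0)\ge\beta(L)$ for some $\beta(L)>0$ independent of $\varepsilon$. It follows that $\liminf n_\tau(w_0)>0$, and so $\liminf\phi>0$. Hence $\limsup|Z|\le R$ and $\limsup M_2\le d+2R^2$. Finally,
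$$\liminf n_\tau(w_0)\ge\beta(d+2R^2+1),$$
which depends only on $m$. Decreasing $\beta_*$ finishes the proof. ∎

In Sections 6.2–6.4 we take $w=w_0$.

### 6.2. Decay of influence along the pedigree

For $y\in(\mathbb R^d)^{2^k}$, define positive measures of mass at most $1$ by
$$g_0(y)=\delta_y,\qquad g_{k+1}(y,y')=w_0\,B(g_k(y),g_k(y')).$$
Let $\nu_k(y)$ be $g_k(y)$ normalised to have mass one.

**Lemma 10.** *With $|\cdot|$ the Euclidean norm on $(\mathbb R^d)^{2^k}$,*
$$W_2^2(\nu_k(y),\nu_k(y'))\le C_\kappa\,(\rho^2/2)^k\,|y-y'|^2.$$

*Proof.* The case $k=0$ is trivial, so let $k\ge1$. Index the binary tree by words $v$ of length $|v|\le k$. Put $x_v=y_v$ for $|v|=k$, and $\bar x_v=(x_{v0}+x_{v1})/2$ for $|v|<k$. Then $\nu_k(y)$ is the law of $x_\emptyset$ under the probability measure proportional to $e^{-\mathcal H_y}$, where
$$\mathcal H_y\big((x_v)_{|v|<k}\big)=\sum_{|v|<k}\big(m(x_v)+|x_v-\bar x_v|^2\big).$$

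We may assume that $m$ has a Lipschitz gradient. To reduce to this case, replace the nonnegative convex function $m-\frac\kappa2|x|^2$ by its Moreau envelopes, which increase to it. By dominated convergence, the corresponding laws converge in $W_2$.

Let $X$ and $X'$ solve
$$dX=-\nabla\mathcal H_y(X)\,dt+\sqrt2\,dW,\qquad dX'=-\nabla\mathcal H_{y'}(X')\,dt+\sqrt2\,dW,$$
with the same Brownian motion, each started from its invariant law. Set $\Delta_v=X_v-X_v'$ for $|v|<k$, and $\Delta_v=y_v-y_v'$ for $|v|=k$. Put
$$\omega=\rho^2/2,\qquad e_j=\omega^j\sum_{|v|=j}|\Delta_v|^2,\qquad\mathcal E=\sum_{j<k}e_j .$$
The noise cancels in $\Delta$. By strong convexity of $m$, we get $-\frac12\dot{\mathcal E}\ge\sum_{|v|<k}\omega^{|v|}I_v$, with $I_v$ as follows. For $|v|<k-1$,
$$\begin{aligned}I_v&=\kappa|\Delta_v|^2+(\Delta_v-\bar\Delta_v)\cdot(2\Delta_v-\rho^2\bar\Delta_v)\\&=\tfrac{3+\kappa}2|\Delta_v-\rho\bar\Delta_v|^2+\tfrac{1+\kappa}2\big(|\Delta_v|^2-\rho^2|\bar\Delta_v|^2\big),\end{aligned}$$
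where we used $(3+\kappa)\rho=2+\rho^2$. For $|v|=k-1$,
$$I_v=\kappa|\Delta_v|^2+2(\Delta_v-\bar\Delta_v)\cdot\Delta_v\ge\tfrac{1+\kappa}2|\Delta_v|^2-|\bar\Delta_v|^2 .$$
By convexity of the square, $\rho^2\omega^j\sum_{|v|=j}|\bar\Delta_v|^2\le e_{j+1}$. The sum over generations therefore telescopes:
$$-\tfrac12\dot{\mathcal E}\ge\tfrac{1+\kappa}2|\Delta_\emptyset|^2-\rho^{-2}\omega^k|y-y'|^2 .$$

The laws of $X$ and $X'$ do not depend on time. So $\mathbb E\,\mathcal E$ is bounded, and $\mathbb E|\Delta_\emptyset|^2\ge W_2^2(\nu_k(y),\nu_k(y'))$ at every time. Integrate over $[0,t]$, take expectations, divide by $t$, and let $t\to\infty$. ∎

### 6.3. Arbitrary initial data

Fix $0<\beta\le\beta_*$. Let $\mathcal C_k$ be the set of measures $\int g_k(y)\,\Lambda(dy)$ with
$$\Lambda\ge0,\qquad\int e^{\kappa|y|^2/2}\,\Lambda(dy)\le\beta^{\,1-2^{k+1}}.$$
Since $w_0\le e^{-\kappa|x|^2/2}$, we have $Sn\in\mathcal C_0$ for $n\in\mathcal K_\beta$. If $c\ge\beta$ and $\pi$ is a positive measure of mass at most one, then
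$$q_s\in\mathcal C_k\ \text{ for all }s\quad\Longrightarrow\quad c^{-1}\int w_0B(q_s,q_s)\,\pi(ds)\in\mathcal C_{k+1}.\tag{23}$$
Indeed, take $\Lambda=c^{-1}\int\Lambda_s\otimes\Lambda_s\,\pi(ds)$. In each use below the $\Lambda_s$ are built by this recursion, so they are measurable in $s$.

Let $q\in\mathcal C_k$ have mass at least $\frac12$. Its normalisation is $\hat q=\int\nu_k(y)\,\Pi(dy)$, for a probability measure $\Pi\le2\Lambda$. By Jensen's inequality,
$$\frac\kappa2\int|y|^2\,d\Pi\le\log\big(2\beta^{\,1-2^{k+1}}\big)\le C_\beta\,2^k.$$
For any two such measures $q,q'$, Lemma 10 and convexity of $W_2^2$ now give
$$W_2^2(\hat q,\hat q')\le C_\beta\,\rho^{2k}.\tag{24}$$

**Proof of Theorem 4(i).** By Lemma 9(i) and (23), $SQ^kn\in\mathcal C_k$ for $n\in\mathcal K_\beta$. By (8) and (24), for all $n,n'\in\mathcal K_\beta$ and $k\ge1$,
$$\tfrac12\|Q^kn-Q^kn'\|^2\le\mathrm{KL}(Q^kn\,|\,Q^kn')\le C_\beta\,\rho^{2k}.\tag{25}$$
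The set $\mathcal K_\beta$ is nonempty, closed and invariant, and $Q$ is continuous on it. Hence $Q$ has a unique fixed point $\bar n_0$ there. It does not depend on $\beta$, because these sets are nested. Taking $n'=\bar n_0$ in (25) gives the first entropy bound.

The second follows from
$$n(w_0)\,\mathrm{KL}(Sn\,|\,S\bar n_0)\le\mathrm{KL}(n\,|\,\bar n_0).$$
To prove this inequality, attach to the trait $x$ a Bernoulli mark of parameter $w_0(x)$. This leaves the relative entropy unchanged. Now apply the chain rule, conditioning on the mark. ∎

**Lemma 11.** *For $w=w_0$, we have $\|n_\tau-\bar n_0\|\to0$ as $\tau\to\infty$, uniformly over $n^0\in\mathcal K_\beta$.*

*Proof.* Let $q_\tau=Sn_\tau$. By (6),
$$q_\tau=\frac1{n_\tau(w_0)}\Big(e^{-\tau}w_0n^0+\int_0^\tau e^{s-\tau}w_0B(q_s,q_s)\,ds\Big).$$
Define $q^{(0)}_\tau=q_\tau$ and
$$q_\tau^{(k+1)}=\frac1{n_\tau(w_0)}\int_0^\tau e^{s-\tau}w_0B\big(q_s^{(k)},q_s^{(k)}\big)\,ds.$$
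By induction, $0\le q_\tau^{(k)}\le q_\tau$. By (23), $q_\tau^{(k)}\in\mathcal C_k$. The missing mass $\sigma_k(\tau)=1-q_\tau^{(k)}(1)$ satisfies $\sigma_0=0$ and
$$\sigma_{k+1}(\tau)\le\beta^{-1}\Big(e^{-\tau}+2\int_0^\tau e^{s-\tau}\sigma_k(s)\,ds\Big).$$
Hence $\sigma_k(\tau)\le(5/\beta)^ke^{-\tau/2}$.

We also have $S\bar n_0\in\mathcal C_k$, and $T$ is $2$-Lipschitz in total variation on probability measures. Once $\sigma_k(\tau)\le\frac12$, (8) and (24) therefore give
$$\|Qn_\tau-\bar n_0\|\le4\sigma_k(\tau)+C_\beta\rho^k.$$
Let $\tau\to\infty$ and then $k\to\infty$. This shows that $Qn_\tau\to\bar n_0$ uniformly, and (6) gives the claim. ∎

### 6.4. Linear stability

The formula $Qn=B(w_0n,w_0n)/n(w_0)^2$ defines a smooth map near $\bar n_0$ on signed measures of mass one. Its derivative at $\bar n_0$ acts on the space $\mathcal M_0$ of finite signed measures of mass zero:
$$\mathcal Lh=\frac{2B(w_0h,w_0\bar n_0)}{\bar n_0(w_0)^2}-\frac{2h(w_0)}{\bar n_0(w_0)}\,\bar n_0 .$$

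**Lemma 12.** *The spectral radius of $\mathcal L$ is at most $\rho$.*

*Proof.* The map $y\mapsto B(\delta_y,w_0\bar n_0)$ is bounded and continuous into $L^1$, and $w_0$ is bounded and vanishes at infinity. So the measures $w_0(y)B(\delta_y,w_0\bar n_0)$ form a relatively compact set. Its closed absolutely convex hull is compact, and hence $\mathcal L$ is a compact operator.

Suppose its spectral radius exceeds $\rho$. The Riesz projection onto the eigenvalues of maximal modulus gives an invariant splitting $\mathcal M_0=E_+\oplus E_-$ with $E_+\ne\{0\}$. There are $r_+>r_->\rho$ and an equivalent norm $|h|_*=\max(|h_+|_*,|h_-|_*)$ such that
$$|\mathcal Lh_+|_*\ge r_+|h_+|_*,\qquad|\mathcal Lh_-|_*\le r_-|h_-|_*.$$
On a small ball, $|Q(\bar n_0+h)-\bar n_0-\mathcal Lh|_*\le\frac12(r_+-r_-)|h|_*$. While an orbit stays in this ball, the cone $\{|h_-|_*\le|h_+|_*\}$ is preserved. Inside the cone, each step multiplies $|h|_*$ by at least $\frac12(r_++r_-)>\rho$.

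Probability measures near $\bar n_0$ belong to $\mathcal K_{\beta_*/2}$. By (25) and continuity of $Q$, those close enough to $\bar n_0$ have orbits that stay in the ball and converge at rate $O(\rho^k)$. To reach a contradiction, it suffices to find probability measures $\bar n_0+h$ with $h\ne0$ arbitrarily small and in the cone.

A nonzero element of $E_+$ is interior to the cone. It has a density, since it lies in the range of $\mathcal L$. Because $\bar n_0$ has a positive density, this element can be approximated by measures $f\bar n_0$ with $f$ bounded and $\bar n_0(f)=0$. So some such $f\bar n_0\neq0$ lies in the cone. The measures $(1+sf)\bar n_0$, with $s>0$ small, give the contradiction. ∎

### 6.5. Proof of Theorem 4(ii)

Write $Q_w$ to show the dependence on $w$. In both cases $\sup|w-w_0|\le\varepsilon$.

By Lemma 12, there is an equivalent norm $|\cdot|_*$ on $\mathcal M_0$ in which $\mathcal L$ has norm less than $\rho'$. The map $(w,n)\mapsto Q_wn$ is smooth near $(w_0,\bar n_0)$. Hence there is $r>0$ such that, for all small $\varepsilon$, the map $Q_w$ is a $\rho'$-contraction of the ball $\{|n-\bar n_0|_*\le r\}$ into itself.

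Its fixed point $\bar n=\lim_k Q_w^k\bar n_0$ is a probability measure, and $|\bar n-\bar n_0|_*\le r/4$ for small $\varepsilon$. In the ball, (6) gives
$$\partial_\tau|n_\tau-\bar n|_*\le-(1-\rho')\,|n_\tau-\bar n|_* .$$
So any solution that comes within $r/2$ of $\bar n_0$ stays in the ball, and converges to $\bar n$ at rate $e^{-(1-\rho')\tau}$.

We show that every solution does so. By Lemma 9(ii), it stays in $\mathcal K_{\beta_*}$ after some time $\tau_0$. By Lemma 11, there is a fixed $\tau_1$ such that the flow for $w_0$ brings all of $\mathcal K_{\beta_*}$ within $r/4$ of $\bar n_0$ in time $\tau_1$.

On $\mathcal K_{\beta_*}$, the map $Q_{w_0}$ is Lipschitz and $\|Q_wn-Q_{w_0}n\|\le C\varepsilon$. By Gronwall's lemma, the two flows started from $n_{\tau_0}$ differ by at most $C\varepsilon$ after time $\tau_1$. This is at most $r/4$ if $\varepsilon_0$ is small, and the choice of $\varepsilon_0$ does not depend on $n^0$.

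Finally, $dt/d\tau=n_\tau(w)^{-2}$ converges exponentially fast to $\bar n(w)^{-2}$. Thus $\tau=\bar n(w)^2t+O(1)$, which gives the stated rate. ∎

## References

1. G. Raoul, *Exponential convergence to a steady state for a population genetics model with sexual reproduction and selection*, arXiv:2104.06089.
2. G. Raoul, *Macroscopic limit from a structured population model to the Kirkpatrick–Barton model*, arXiv:1706.04094.
3. V. Calvez, T. Lepoutre, D. Poyato, *Ergodicity of the Fisher infinitesimal model with quadratic selection*, Nonlinear Anal. 238 (2024), 113392.
4. V. Calvez, D. Poyato, F. Santambrogio, *Uniform contractivity of the Fisher infinitesimal model with strongly convex selection*, Anal. PDE 18 (2025), 1835–1874; arXiv:2302.12063.
5. K. A. Khudiakova, J. Maas, F. Pedrotti, *$L^\infty$-optimal transport of anisotropic log-concave measures and exponential convergence in Fisher's infinitesimal model*, arXiv:2402.04151.
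6. V. Calvez, J. Garnier, F. Patout, *Asymptotic analysis of a quantitative genetics model with nonlinear integral operator*, J. Éc. polytech. Math. 6 (2019), 537–579.
7. F. Patout, *The Cauchy problem for the infinitesimal model in the regime of small variance*, Anal. PDE 16 (2023).
8. M. Hillairet, S. Mirrahimi, *Analysis of the steady solutions of the Fisher's infinitesimal model; a Hilbertian approach*, arXiv:2603.01983.
9. T. Nagylaki, J. Hofbauer, P. Brunovský, *Convergence of multilocus systems under weak epistasis or weak selection*, J. Math. Biol. 38 (1999), 103–133.
10. V. M. Zolotarev, *Modern Theory of Summation of Random Variables*, VSP, 1997.
11. J. Mallet-Paret, G. R. Sell, *Inertial manifolds for reaction diffusion equations in higher space dimensions*, J. Amer. Math. Soc. 1 (1988), 805–866.
12. L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, Birkhäuser, 2005.
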